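\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\sharpP}{\mathsf{\#P}}
\newcommand{\PM}{\#\mathrm{PerfMatch}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\per}{\mathrm{per}}

\title{Counting Perfect Matchings in Minor-Free Graphs:\\ Hardness up to the exact connectivity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2021, Curticapean and Xia proved that counting perfect matchings is $\sharpP$-hard in $K_8$-minor-free graphs. Thilikos and Wiederrecht then identified all minor-closed classes on which the problem is hard. We strengthen both results by determining how highly connected the hard instances can be. The problem stays $\sharpP$-hard in \emph{$6$-connected} $K_8$-minor-free graphs, and it becomes polynomial-time solvable in \emph{$7$-connected} ones. More generally, we prove an explicit dichotomy for the $k$-connected members of any minor-closed class, for every $k$.
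\end{abstract}

\section{Introduction}

A \emph{perfect matching} of a graph is a set of edges that partitions its vertices into pairs. The number of perfect matchings is the partition function of the dimer model in statistical physics, and for a bipartite graph it is the permanent of the bi-adjacency matrix. Valiant~\cite{Val} proved that computing this number is $\sharpP$-hard, already for bipartite graphs.

\subsection*{Algorithms and hardness for minor-closed classes}

For planar graphs, the FKT method counts perfect matchings in polynomial time~\cite{Kas}. It was extended to graphs of bounded genus~\cite{GL,Tes} and to graphs excluding a single-crossing minor~\cite{Cur,EV}.

Curticapean and Xia~\cite{CX} showed that such extensions cannot reach all excluded minors. They proved hardness for \emph{ring blowups}, which arise from plane graphs by doubling the vertices of the outer face, and they showed that ring blowups have no $K_8$-minor. Thilikos and Wiederrecht~\cite{TW} proved that this is the only obstruction: the problem is polynomial-time solvable on every minor-closed class that misses some ring blowup. For related results on matching minors, see~\cite{GTW}.

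\subsection*{Towards highly connected instances}

Graphs with an excluded minor often become much simpler when they are highly connected~\cite{BKMM,KNTW}. The results above do not say whether hardness survives this restriction. The reduction of~\cite{CX} fills the plane with gadgets whose vertices have small degree. These degrees cannot simply be raised: by Euler's formula, a planar region with minimum degree $6$ and a short boundary looks like the triangular lattice almost everywhere, which leaves little room for gadgets.

The algorithm of~\cite{TW} does not settle the question either, because connectivity is lost in minors. For an illustration, take a large ball in the $7$-regular planar triangulation and replace each boundary vertex by a $7$-clique. These graphs are $7$-connected and exclude a fixed apex graph (see~\cite{Gro}), yet every ring blowup is a minor of one of them.

\subsection*{Our results}

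We find the exact connectivity at which the problem changes from hard to easy. The graphs in both theorems are simple and unweighted, and hardness refers to polynomial-time Turing reductions.

\begin{thm}\label{thm:clique}
Counting perfect matchings is $\sharpP$-hard in $6$-connected $K_8$-minor-free graphs and polynomial-time solvable in $7$-connected $K_8$-minor-free graphs. In general, for fixed $k$ and $t$, the problem is $\sharpP$-hard in $k$-connected $K_t$-minor-free graphs if $t\ge\max\{8,k+2\}$, and polynomial-time solvable otherwise.
\end{thm}

This is a special case of a dichotomy for all minor-closed classes. Write $G^{+a}$ for the graph obtained from $G$ by adding $a$ pairwise non-adjacent vertices, each adjacent to all of $V(G)$.

\begin{thm}\label{thm:main}
Let $\mathcal G$ be a minor-closed class, let $k\ge0$, and put $a=\max\{0,k-6\}$. If $\mathcal G$ contains $B^{+a}$ for every ring blowup $B$, then counting perfect matchings is $\sharpP$-hard in the $k$-connected graphs of $\mathcal G$. Otherwise, it is polynomial-time solvable in these graphs, and even in the $(k-3)$-connected graphs of $\mathcal G$ with minimum degree at least $k$.
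\end{thm}

The case $k=0$ is the dichotomy of~\cite{TW}, whose algorithm we use as a subroutine.

Our hard instances consist of an \emph{unmodified} piece of the triangular lattice with gadgets along its boundary. We show that deleting suitable vertices of one boundary row lets us act on every row, so the lattice serves as a memory. This uses the fermionic transfer matrices of Lieb~\cite{Lieb} and borrows an idea from quantum control, where a spin chain is steered from one end~\cite{Bur}. Liu and Meng~\cite{LM} recently used transfer matrices in hardness proofs for dense graph classes.

For the algorithm, we show that at minimum degree $k$, every grid minor of side length well above $\log n$ has $k-6$ apex vertices attached to it. If such a grid were highly connected to a large vortex, we would find the excluded minor. Large vortices thus occur only in parts of treewidth $O(\log n)$, where dynamic programming applies.

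\section{Preliminaries}

We collect the tools on gadgets and graph minors that the two proofs need. We write $N(C)$ for the set of neighbors of a vertex set $C$ outside of $C$.

\subsection{Gadgets and transfer matrices}

For an edge-weighted graph $G$, let $\PM(G)$ be the sum, over all perfect matchings, of the product of their edge weights. We compute modulo odd primes $p$ of polynomial magnitude and recover integers by the Chinese remainder theorem.

A \emph{gadget} is a weighted graph with $w$ distinguished vertices, its \emph{terminals}. Its \emph{signature} is a vector over $\F_p$ indexed by $x\in\{0,1\}^w$. The entry at $x$ is the total weight of the matchings that cover all non-terminals and exactly the terminals $i$ with $x_i=1$. A gadget that is attached to a graph only at its terminals can be exchanged for any other with the same signature.

Let $e_x$ be the standard basis vectors, and let $\V_0$ and $\V_1$ be spanned by those of even and odd Hamming weight. A signature lies in $\V_\pi$, where $\pi$ is the parity of the number of non-terminals. The \emph{extended signature} is defined over $\Lambda=\F_p[z]/(z^2)$ by also allowing uncovered non-terminals, at a factor $z$ each. It has the form $f+zf'$ with $f\in\V_\pi$ and $f'\in\V_{1-\pi}$.

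Let $s_i^+$ be the matrix that changes bit $i$ of $e_x$ from $0$ to $1$ and sends $e_x$ to zero if $x_i=1$. Let $s_i^-$ be its transpose, let $\sigma_i=s_i^++s_i^-$, and let $Z_ie_x=(-1)^{x_i}e_x$. We build gadgets by two operations.
\begin{itemize}
\item Adding a \emph{rung}, an edge of weight $\lambda$ between terminals $i$ and $j$, multiplies the extended signature by $1+\lambda s_i^+s_j^+$.
\item \emph{Advancing} terminal $i$ attaches a new vertex to it by an edge of weight $1$ and makes the new vertex terminal $i$. This multiplies the extended signature by $\sigma_i(1+zs_i^+)$.
\end{itemize}
The vertices that serve as terminal $i$ form a path, \emph{wire} $i$. Give them the \emph{types} $+,-,+,\dots$ in order. In the matrix product for a sequence of operations, move all $\sigma_i$ to the left. A rung between vertices of types $\epsilon,\delta$ and an advance from a vertex of type $\epsilon$ then contribute
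\begin{equation}\label{eq:factors}
1+\lambda s_i^\epsilon s_j^\delta\qquad\text{and}\qquad 1+zs_i^\epsilon,
\end{equation}
respectively. We call the matrices $1+\lambda s_i^\epsilon s_j^\delta$ the \emph{gates on $ij$}. The next lemma is a finite-field analogue of a universality theorem of Brod and Childs~\cite{BC}.

\begin{lem}\label{lem:gates}
Let $\Gamma$ be a connected graph on $\{1,\dots,w\}$, with $w\ge4$, that contains a triangle. The gates on the edges of $\Gamma$ generate $\SL(\V_0)\times\SL(\V_1)$. The number of gates needed for any element is bounded in terms of $w$.
\end{lem}

\begin{proof}
Gates are unipotent and preserve parity, so they lie in this group. For an edge $ij$, the product $F_{ij}=(1+s_i^+s_j^-)(1-s_i^-s_j^+)(1+s_i^+s_j^-)$ swaps bits $i$ and $j$ with the sign $(-1)^{x_ix_j+x_i}$. As $\Gamma$ is connected, we obtain every permutation of the bits up to a sign $(-1)^{q(x)}$ with $q$ quadratic.

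Let $123$ be a triangle. Then $F_{13}F_{12}F_{23}F_{12}$ is diagonal. It exchanges the original bits $x_1,x_3$ twice and the other two pairs once, so its sign has quadratic part $x_2(x_1+x_3)$. Conjugation gives such a diagonal matrix with quadratic part $x_h(x_i+x_l)$ for all distinct $h,i,l$.

Fix any $i\ne j$ and types $\epsilon,\delta$. For a set $K$ of indices other than $i,j$, write $Z_K=\prod_{h\in K}Z_h$. Conjugating gates by a signed permutation gives $1+\lambda Z_Ks_i^\epsilon s_j^\delta$ for some $K$ and all $\lambda$. Conjugating further by the above diagonal matrix, with $h,l\notin\{i,j\}$, toggles $h$ in $K$ and at most changes the sign of $\lambda$. So we obtain these matrices for all $K$.

Since $p$ is odd, the $Z_K$ span the diagonal matrices on the other $w-2$ bits. Since $(s_i^\epsilon s_j^\delta)^2=0$, multiplying our matrices adds their second terms. We thus obtain all elementary matrices between two basis vectors at Hamming distance $2$. Commutators give the remaining elementary matrices within $\V_0$ and within $\V_1$, and Gaussian elimination gives the whole group. No step uses a number of factors that depends on $p$.
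\end{proof}

\subsection{Graph minor theory}\label{sec:minors}

A \emph{model} of $H$ in $G$ assigns disjoint connected \emph{branch sets} to the vertices of $H$, so that adjacent vertices receive adjacent sets.

The \emph{blowup} of a plane graph replaces each vertex $v$ of the outer face by two adjacent twins $v^1,v^2$. A \emph{ring blowup} is a subgraph of such a blowup~\cite{CX}. The \emph{shallow vortex grid} $S_r$ is the Cartesian product of a $4r$-cycle with an $r$-vertex path, together with the $r$ \emph{crosses} $\{u_{4i-3}u_{4i-1},\,u_{4i-2}u_{4i}\}$ on its first cycle $u_1\dots u_{4r}$.

\begin{fact}[\cite{CX}]\label{fact:K8}
Ring blowups have no $K_8$-minor.
\end{fact}

\begin{fact}[\cite{TW}]\label{fact:TW}
Every ring blowup is a minor of some $S_r$. For fixed $r$, perfect matchings can be counted in polynomial time in $S_r$-minor-free graphs.
\end{fact}

This algorithm also handles weights from $\F_p$, in time polynomial in $p$ and the graph size. Indeed, an edge of weight $\lambda\in\{0,\dots,p-1\}$ can be replaced by $\lambda$ paths of length $3$. For $r\ge2$, this creates no $S_r$-minor, since $S_r$ is $3$-connected.

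\begin{fact}[\cite{DH}]\label{fact:grid}
For fixed $t$, a graph with no $K_t$-minor and no $h\times h$ grid minor has treewidth $O(h)$.
\end{fact}

\begin{fact}[\cite{Cyg}]\label{fact:unbreakable}
For fixed $\theta$, one can compute in polynomial time a rooted tree decomposition of $G$ with the following properties. Adjacent bags share at most $\theta$ vertices. For every bag $\beta$ and every set $X$ of at most $\theta$ vertices, at most one component of $G-X$ has more than $\theta$ vertices in $\beta$.
\end{fact}

We use walls as in~\cite{KTW}. A \emph{wall of size $h$} is a subdivided hexagonal grid with $h$ horizontal and $h$ vertical paths, and its \emph{perimeter} is its outer cycle. A model of the $2h\times2h$ grid contains a wall of size $h$ whose horizontal paths lie in distinct rows of the model.

\begin{fact}[Flat wall theorem~\cite{RS13,KTW}]\label{fact:flat}
For every $t$ there is $\alpha$ such that the following holds for all $h$. Given a wall of size $\alpha h$ in a $K_t$-minor-free graph $G$, there are a set $A$ of at most $\alpha$ vertices and a subwall of size $h$ that avoids $A$ and is flat in $G-A$.
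\end{fact}

We recall the standard description of flatness by renditions~\cite{KTW}. A flat wall $W$ lies in a subgraph that is attached to the rest of $G-A$ only at the perimeter of $W$. This subgraph is an edge-disjoint union of \emph{cells}, laid out in a disc with the perimeter running around it. Each cell occupies a subdisc and has at most three vertices on its boundary, its \emph{nodes}. Distinct cells, and their subdiscs, meet only in common nodes, and only nodes have neighbors outside the subgraph.

A path or cycle that passes through a cell uses two of its nodes. Hence two disjoint ones cannot pass through the same cell. Let $\Pi$ be the plane graph that joins two nodes of a cell whenever the cell contains a path between them through no third node. Disjoint paths between nodes project to disjoint paths of $\Pi$, and disjoint paths of $\Pi$ lift back.

Let $U$ be a subwall that avoids the perimeter of $W$, and let $C$ be its own perimeter. The projection of $C$ bounds a closed disc $\Delta(U)$. The \emph{compass} $K(U)$ consists of $C$ and the component of $G-A-V(C)$ that contains the rest of $U$. It meets $W$ only in $U$. Each of its vertices is a node in $\Delta(U)$ or a non-node vertex of a cell with such a node. Nested or disjoint subwalls have nested or disjoint discs and compasses.

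\begin{fact}[\cite{RS22}]\label{fact:linkage}
For every $s$ there is $d$ such that the following holds. Let $G=G_1\cup G_2$, where $G_1$ is drawn in a closed disc and meets $G_2$ only on its boundary. Let $\Delta$ be a subdisc surrounded by $d$ disjoint cycles of $G_1$. Then any $s$ disjoint paths in $G$ with no end in $G_1$ can be replaced by disjoint paths with the same ends that avoid $\Delta$.
\end{fact}

This is usually stated for one vertex in $\Delta$. Our form follows by deleting these vertices one at a time.

\section{Reducing to collared lattices}

In this section, we encode a permanent modulo $p$ in a $6$-connected minor of a ring blowup. Lemma~\ref{lem:collar} provides the connectivity, Lemma~\ref{lem:lattice} lets us control the lattice from its first row, and Lemma~\ref{lem:tooth} supplies the gadgets that exert this control. All edges in this section have weight $1$.

\begin{defn}
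Let $D$ be a plane graph whose outer face is bounded by a cycle $c_1\dots c_m$. The \emph{collared graph} $\widehat D$ has additional \emph{collar vertices} $\hat c_1,\dots,\hat c_m$, where $\hat c_j$ is adjacent to $c_j$, $c_{j\pm1}$, $\hat c_{j\pm1}$ and $\hat c_{j\pm2}$, with indices modulo $m$.
\end{defn}

\begin{lem}\label{lem:collar}
The graph $\widehat D$ is a minor of a ring blowup. It is $6$-connected if $m\ge12$, every $c_j$ has degree at least $3$ in $D$, and every inner vertex of $D$ has six paths to the outer cycle that share only their first vertex.
\end{lem}

\begin{proof}
Surround $D$ by a new cycle $o_1\dots o_m$, join $o_j$ to $c_j$ and $c_{j+1}$, and take the blowup. Contracting each edge $o_{j-1}^2o_j^1$ into $\hat c_j$ gives $\widehat D$.

Now let $|S|\le5$. Then $S$ misses some set $L=\{c_i,c_{i+1},\hat c_i,\hat c_{i+1}\}$. Let $K$ be the component of $\widehat D-S$ that contains $L$. From $\hat c_j\notin L\cup S$, follow the paths
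\[
\hat c_jc_{j+1}c_{j+2}\dots,\qquad \hat c_j\hat c_{j+1}\hat c_{j+3}\dots,\qquad \hat c_j\hat c_{j+2}\hat c_{j+4}\dots
\]
and their mirror images until they reach $L$. These six paths are internally disjoint, so $K$ contains all collar vertices outside $S$.

Suppose that $c_j\notin S\cup K$. Then $S$ consists of $\hat c_{j-1},\hat c_j,\hat c_{j+1}$, one of $c_{j-1},\hat c_{j-2}$, and one of $c_{j+1},\hat c_{j+2}$. Take a third neighbor of $c_j$ in $D$ and, if it is an inner vertex, one of its six paths. This leads from $c_j$ to some $c_l$ with $l\notin\{j-1,j,j+1\}$ while avoiding $S$. But $c_l$ has a collar neighbor outside $S$, a contradiction. Finally, every inner vertex outside $S$ reaches the outer cycle, and hence $K$.
\end{proof}

Our \emph{lattice} $P$ is the grid with vertices $(i,j)$ in rows $1\le i\le w$ and columns $0\le j<L$, together with the diagonals from $(i,j)$ to $(i+1,j\pm1)$ for even $j$. It is a piece of the triangular lattice. To analyze it, we use the Jordan--Wigner matrices
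\[
\gamma_i^\pm=Z_1\cdots Z_{i-1}s_i^\pm\qquad(1\le i\le w).
\]
They square to zero and anticommute, except that $\gamma_i^+\gamma_i^-+\gamma_i^-\gamma_i^+=1$. Let $\mathcal L$ be their span.

\begin{lem}\label{lem:lattice}
There are a row vector $\omega$ and matrices $\psi_0,\dots,\psi_{L-1}\in\mathcal L$ such that:
\begin{enumerate}
\item[(a)] for $j_1<\dots<j_s$, we have $\omega\,\psi_{j_s}\cdots\psi_{j_1}e_{0\dots0}=\PM(P-\{(1,j_1),\dots,(1,j_s)\})$;
\item[(b)] $\omega\,e_{1\dots1}$ is the number of perfect matchings of $P$ without its first column;
\item[(c)] any $4w$ consecutive matrices $\psi_j$ span $\mathcal L$.
\end{enumerate}
The coordinates of the $\psi_j$ in the basis $\gamma_i^\pm$ can be computed in polynomial time.
\end{lem}

\begin{proof}
Set $z=0$ and build $P$ from $w$ isolated terminals, with the rows as wires. Advance the wires from bottom to top when leaving an even column, and from top to bottom when leaving an odd one. The two ends of each rung are then terminals at some common time.

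By~\eqref{eq:factors}, a rung contributes $g=1+s_i^\epsilon s_{i'}^\delta=1\pm\gamma_i^\epsilon\gamma_{i'}^\delta$, where $|i-i'|=1$. The anticommutation relations give
\[
g^{-1}\gamma_i^{-\epsilon}g=\gamma_i^{-\epsilon}\pm\gamma_{i'}^\delta,\qquad g^{-1}\gamma_{i'}^{-\delta}g=\gamma_{i'}^{-\delta}\pm\gamma_i^\epsilon,
\]
and $g$ commutes with the other basis elements. Let $T_\tau$ be the product of the rung factors up to time $\tau$, and let $T$ be the full product. The matrices $\gamma_i^\pm(\tau)=T_\tau^{-1}\gamma_i^\pm T_\tau$ form a basis of $\mathcal L$ at all times, and we can track their coordinates.

While a vertex $u=(i,j)$ of type $\epsilon$ is a terminal, $\gamma_i^\epsilon(\tau)$ has a constant value $\psi(u)$. During the same period, $\gamma_i^{-\epsilon}(\tau)$ starts at $\psi(i,j-1)$, changes by $\pm\psi(v)$ for each rung $uv$, and ends at $\psi(i,j+1)$. For $0<j<L-1$, we conclude that
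\begin{equation}\label{eq:wave}
\psi(i,j+1)-\psi(i,j-1)=\sum_{\text{rungs }uv}\pm\psi(v),
\end{equation}
and that the values of $\psi$ in columns $j-1,j,j+1$ span $\mathcal L$.

Put $\psi_j=\psi(1,j)$ and $\omega=e_{1\dots1}^{\mathsf T}(\sigma_1\cdots\sigma_w)^{L-1}T$. Deleting a terminal amounts to marking it as covered. For a vertex $(1,j)$ of type $\epsilon$, this inserts the factor $s_1^\epsilon=\gamma_1^\epsilon$ at a time when the vertex is a terminal, which proves~(a). Starting from $e_{1\dots1}$ marks the whole first column as covered, which proves~(b).

For odd $j$, the only neighbor of $(i,j)$ in row $i+1$ is $(i+1,j)$. So~\eqref{eq:wave} expresses $\psi(i+1,j)$ by values in rows at most $i$ and columns $j-1,\dots,j+1$. For even $j$, the equation also involves $\psi(i+1,j\pm1)$, which we have just expressed, so columns $j-2,\dots,j+2$ suffice. By induction, $\psi(i,j)$ is spanned by the $\psi_{j'}$ with $|j'-j|\le2(i-1)$, provided that these columns exist. Applying this to three middle columns of the given $4w$ proves~(c).
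\end{proof}

Next we attach the gadgets. The outer cycle of $P$ has even length, and we split it into pairs of consecutive vertices. To each pair we attach a \emph{ladder} and a \emph{tip}, drawn in the outer face.
\begin{itemize}
\item The ladder consists of paths $x_0\dots x_\ell$ and $y_0\dots y_\ell$ with the edges $x_jy_j$ and $y_jx_{j+1}$. Here $x_\ell,y_\ell$ is the given pair in clockwise order, and $\ell$ is a positive multiple of $4$ that may depend on the pair.
\item The tip is the subgraph of the triangular lattice induced by one vertex or two adjacent vertices, the \emph{hubs}, and all their neighbors. One of its boundary edges is identified with $x_0y_0$.
\end{itemize}
Call the resulting plane graph $D$. Its inner vertices are the hubs and the inner vertices of $P$, and each of them reaches the outer cycle along six straight lattice lines. All other vertices have degree at least $3$. By Lemma~\ref{lem:collar}, the graph $\widehat D$ is $6$-connected.

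Fix one ladder. Let $\hat x_{\ell+1}$ and $\hat y_{\ell+1}$ be the collar vertices that come next after $\hat x_\ell$ and $\hat y_\ell$ when we leave it. Let $F_j$ be the gadget induced in $\widehat D$ by the tip, the ladder up to index $j$, their collar vertices, and $\hat x_{j+1},\hat y_{j+1}$. Its six terminals are
\[
\hat x_j,\ \hat x_{j+1},\ x_j,\ y_j,\ \hat y_j,\ \hat y_{j+1}.
\]
We pass from $F_j$ to $F_{j+1}$ by the following \emph{step}:
\begin{enumerate}
\item advance $x_j$ to $x_{j+1}$ and add rungs from it to $\hat x_j,\hat x_{j+1},y_j$;
\item advance $y_j$ to $y_{j+1}$ and add rungs from it to $\hat y_j,\hat y_{j+1},x_{j+1}$;
\item advance $\hat x_j$ to $\hat x_{j+2}$ and add rungs from it to $\hat x_{j+1},x_{j+1}$;
\item advance $\hat y_j$ to $\hat y_{j+2}$ and add rungs from it to $\hat y_{j+1},y_{j+1}$.
\end{enumerate}
Group the steps into \emph{blocks} of four. We allow ourselves to omit one rung from a block, provided that it is preceded and followed by at least ten complete blocks.

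\begin{lem}\label{lem:omit}
Any graph $G$ obtained from $\widehat D$ by such omissions is $6$-connected.
\end{lem}

\begin{proof}
Let $|S|\le5$. Since $\widehat D-S$ is connected, it suffices to show that the ends $u,v\notin S$ of an omitted rung are connected in $G-S$. The eight ladder and collar vertices with two given consecutive indices form a connected set that meets all six wires. Within the complete blocks on each side of $uv$, some such set misses $S$. Some wire misses $S$ between these two sets, so they lie in one component $K$.

In $G+uv$, each of $u,v$ has seven internally disjoint paths to the two sets. For $\hat x_j$, take the six paths from the proof of Lemma~\ref{lem:collar} and the path $\hat x_jx_jy_jy_{j+1}\dots$. For $x_j$, follow the wires backward from $x_{j-1},y_{j-1},\hat x_{j-1}$ and forward from $x_{j+1},y_j,\hat x_j,\hat x_{j+1}$. The vertices $\hat y_j$ and $y_j$ are symmetric. The edge $uv$ lies on at most one of the seven paths and $S$ meets at most five, so $u,v\in K$.
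\end{proof}

A \emph{tooth} is a gadget $F_\ell$, after omissions, without the edges $x_\ell y_\ell$ and $\hat y_\ell\hat y_{\ell+1}$. These two edges belong to $P$ and to the next tooth, so $P$ and the teeth partition the edges of $G$. The terminals of a tooth are its \emph{entry pair} $\hat x_\ell,\hat x_{\ell+1}$, its \emph{base} $x_\ell,y_\ell$, and its \emph{exit pair} $\hat y_\ell,\hat y_{\ell+1}$, which is the entry pair of the next tooth. The sparse omissions suffice to program a tooth arbitrarily.

\begin{lem}\label{lem:tooth}
Let $p$ be larger than some absolute constant. For every nonzero $f\in\V_0\cup\V_1$ on six terminals, a tooth with extended signature $f$ can be found in time $p^{O(1)}$.
\end{lem}

\begin{proof}
The two excluded edges correspond to invertible parity-preserving matrices over $\F_p$. So it suffices to prove the statement for $F_\ell$.

A block advances each wire an even number of times, so its matrix $Y$ is a product of factors~\eqref{eq:factors}. Let $Y_i$ be this product without the $i$-th rung factor $g_i$. The matrices $Y,Y_1,Y_2,\dots$ generate a group $\mathfrak G\le\mathrm{GL}_{64}(\Lambda)$ of order $p^{O(1)}$. Breadth-first search writes every element as a product of at most $|\mathfrak G|$ generators, without inverses. Insert $Y^{10|\mathfrak G|}=1$ before, between and after the factors. This realizes every element of $\mathfrak G$ by a permitted sequence of blocks.

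Let $Y^{(i)}$ be $Y$ without its first $i$ rung factors. Write $Y=Bg_iA$ and $Y^{(i-1)}=Bg_iA'$, where $A'\equiv1\pmod z$. Then
\[
Y^{(i)}=Y_iY^{-1}Y^{(i-1)}\qquad\text{and}\qquad (Y^{(i)})^{-1}Y^{(i-1)}=A'^{-1}g_iA'\equiv g_i\pmod z.
\]
By induction, $\mathfrak G$ contains all $Y^{(i)}$, and modulo $z$ it contains all $g_i$.

The pairs of wires that are joined by rungs form a graph $\Gamma$, consisting of two triangles and an edge between them. For each such pair, the rungs form a zigzag path, so all four combinations of types occur in a block. Gates with arbitrary $\lambda$ are powers of those with $\lambda=1$. By Lemma~\ref{lem:gates}, the group $\mathfrak G$ reduces to $\SL(\V_0)\times\SL(\V_1)$ modulo $z$. Leaving out all rung factors shows that $\mathfrak G$ also contains
\[
1+zN,\qquad\text{where }N=\sigma_1+\sigma_2+2\sigma_3+2\sigma_4+\sigma_5+\sigma_6.
\]

Let $f\in\V_\pi$. The non-terminals of $F_0$ are the hubs and some adjacent pairs $c,\hat c$. Choose the number of hubs to have parity $\pi$. Some matching covers all non-terminals: take the edges $c\hat c$, and match the two hubs together or the single hub with $x_0$. So the signature of $F_0$ is a fixed nonzero integer vector, and it stays nonzero modulo large $p$.

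Some element of $\mathfrak G$ therefore maps the extended signature of $F_0$ to $f-zu$ with $u\in\V_{1-\pi}$. Suppose that $u\ne0$. Take any $e_x\in\V_\pi$, and note that $0\ne Ne_x\in\V_{1-\pi}$. Choose $g\in\mathfrak G$ with $ge_x\equiv f$ and $gNe_x\equiv u$ modulo $z$. Then $g(1+zN)g^{-1}$ maps $f-zu$ to $f$.
\end{proof}

\begin{thm}\label{thm:hard}
For every fixed $a\ge0$, the problem $\PM$ is $\sharpP$-hard in the unweighted graphs $G^{+a}$, where $G$ is a $6$-connected minor of a ring blowup.
\end{thm}

\begin{proof}
We compute the permanent of an $n\times n$ matrix $A$ with entries $0$ and $1$, which is $\sharpP$-hard~\cite{Val}. We may assume $n\ge a+2$. Take the lattice $P$ with $w=2n$ rows and $L=4w\cdot2n^2$ columns. Let $\kappa$ be the number of perfect matchings of $P$ without its first column. This number is positive because $w$ is even, and the FKT method computes it. Fix a prime $p$ that is large enough for Lemma~\ref{lem:tooth} and does not divide $\kappa$.

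Split the columns into intervals $I_{1,1},I'_{1,1},I_{1,2},I'_{1,2},\dots,I_{n,n},I'_{n,n}$ of length $4w$, in this lexicographic order. By Lemma~\ref{lem:lattice}(c), we can compute coefficients $\xi_j\in\F_p$ with
\[
\sum_{j\in I_{i,l}}\xi_j\psi_j=A_{il}\,\gamma_{2l}^+\qquad\text{and}\qquad\sum_{j\in I'_{i,l}}\xi_j\psi_j=\gamma_{2l-1}^+ .
\]

Consider the following weighted automaton with states $00,01,11$. It starts and ends in state $00$ and scans the first row of $P$, skipping or deleting each vertex $(1,j)$.
\begin{itemize}
\item A skip keeps the state and has weight $1$.
\item A deletion has weight $\xi_j$. It leads from $00$ to $01$ if $j\in I_{i,l}$, and from $01$ to $11$ if $j\in I'_{i,l}$. No other deletions are possible.
\item At the end of each $I'_{i,l}$, runs in state $01$ are discarded. If $l=n$, then runs in state $00$ are discarded too, and state $11$ is reset to $00$.
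\end{itemize}
For each $i$, a surviving run thus chooses one $l$ and deletes one vertex in each of $I_{i,l}$ and $I'_{i,l}$. Let $\mu(J)$ be the weight of the run that deletes the set $J$. The matrices $\gamma_{2l-1}^+\gamma_{2l}^+=s_{2l-1}^+s_{2l}^+$ commute and square to zero. By Lemma~\ref{lem:lattice}, we get in $\F_p$ that
\begin{equation}\label{eq:per}
\sum_J\mu(J)\,\PM(P-J)=\omega\prod_{i=1}^n\Bigl(\sum_{l=1}^nA_{il}\,s_{2l-1}^+s_{2l}^+\Bigr)e_{0\dots0}=\kappa\cdot\per(A).
\end{equation}

We implement the automaton by teeth. Pair up the outer cycle of $P$ so that the first row is a union of pairs. The state between two teeth records which of their two shared vertices are covered by the earlier tooth. The later tooth has to cover the others. A tooth on the first row performs two moves of the automaton, and it deletes a base vertex by covering it.

The signature required of such a tooth lies in $\V_0$, because the parity of the state changes exactly at deletions. It is nonzero, because two skips from state $11$ are always possible. So Lemma~\ref{lem:tooth} provides the tooth. All remaining teeth are \emph{idle}: with weight $1$, they cover their entry pair and no other terminal. This enforces the initial and final state $00$, so the number of perfect matchings of the resulting graph is congruent to~\eqref{eq:per}.

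It remains to accommodate the $a$ universal vertices. Choose $a$ disjoint pairs of consecutive idle teeth. In each pair, replace the second tooth by one that covers, with weight $1$, one fixed vertex of its entry pair and no other terminal. Call the resulting graph $G$. One vertex between the two teeth now stays uncovered, and Lemma~\ref{lem:tooth} leaves no other terms of order $z$. So the union of the two teeth has $z$ times the extended signature that it had before.

Let $m_a(G)$ count the matchings of $G$ with exactly $a$ uncovered vertices. This is the coefficient of $z^a$ when every uncovered vertex gets the weight $z$. Over $\F_p[z]$, each of the $a$ modified pairs contributes a multiple of $z$. The coefficient of $z^a$ therefore takes the linear term from each of these pairs and the constant term everywhere else. Hence
\[
m_a(G)\equiv\kappa\cdot\per(A)\pmod p,\qquad\text{while}\qquad\PM(G^{+a})=a!\cdot m_a(G).
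\]
By Lemmas~\ref{lem:collar} and~\ref{lem:omit}, the graph $G^{+a}$ is a valid query, and it yields $\per(A)$ modulo $p$. Since $\kappa$ has polynomially many prime divisors, we can repeat this for primes of polynomial magnitude whose product exceeds $n!$.
\end{proof}

\section{Separating vortices from large grids}

This section proves the structural statement behind the algorithm, Lemma~\ref{lem:separate}. As a preparation, Lemma~\ref{lem:root} attaches a vortex to a prescribed set of vertices. Two variants of the shallow vortex grid will be convenient.

\begin{defn}
The graph $Q_r$ is the $r\times r$ grid with both diagonals added in every square between rows $1$ and $2$. The graph $H_r$ is the $4r\times4r$ grid with the crosses $\{u_{4i-3}u_{4i-1},\,u_{4i-2}u_{4i}\}$ on its first row $u_1\dots u_{4r}$. A model of $Q_r$ is \emph{rooted at} a set $Z$ if each of the branch sets of $(1,1),\dots,(|Z|,1)$ contains a vertex of $Z$.
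\end{defn}

The graph $Q_r$ is a ring blowup, with rows $1$ and $2$ as twins. So Fact~\ref{fact:TW} gives an algorithm for $Q_r$-minor-free graphs. Moreover, $S_r$ is a minor of $H_{3r}$: take the first $r$ rows of the middle $4r$ columns, and close them into cycles by nested paths.

Let $M$ be a model of $Q_R$ or of the $R\times R$ grid in $G$. Its \emph{rows} and \emph{columns} are the corresponding unions of branch sets. For $|X|<R$, all rows and columns that miss $X$ lie in one component of $G-X$, which we denote by $M(X)$. The following lemma is a version for vortices of the rooted grid theorem of Marx, Seymour and Wollan~\cite{MSW}.

\begin{lem}\label{lem:root}
Let $j\le r$, and let $R$ be sufficiently large in terms of $r$. Let $M$ be a model of $Q_R$ in $G$, and let $Z$ be a set of $j$ vertices that meets $M(X)$ whenever $|X|<j$. Then $G$ has a model of $Q_r$ rooted at $Z$.
\end{lem}

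\begin{proof}
Assume $j\ge1$. Choose $2j(j+1)$ disjoint \emph{strips} of $M$, each consisting of $(j+1)(r+2j+1)$ consecutive columns. Obtain $G_i$ from $G$ by contracting the part of each row within strip $i$ to one vertex. We claim that some $G_i$ has $j$ disjoint paths from $Z$ to the contracted vertices.

Otherwise, each $G_i$ has a separation $(A_i,B_i)$ of order less than $j$, with $Z$ in $A_i$ and the contracted vertices in $B_i$. Some row misses the separator and hence avoids $A_i$. So does every column outside strip $i$ that misses the separator, since it meets this row. Thus $A_i$ meets fewer than $j$ other strips. A digraph with outdegrees less than $j$ is $(2j-1)$-colorable. We may therefore assume that, among the strips $1,\dots,j+1$, the set $A_i$ meets none except possibly strip $i$.

Perform the contractions in all these $j+1$ strips. The $(A_i,B_i)$ become separations of a single graph and keep their orders. For $2\le s\le j+1$, let $A=A_1\cup\dots\cup A_{s-1}$ and $B=B_1\cap\dots\cap B_{s-1}$. The set $A\cap A_s$ contains $Z$ and no contracted vertex. So $(A\cap A_s,B\cup B_s)$ separates $Z$ from a whole strip in $G$, and it has order at least $j$ by hypothesis. By submodularity, $(A\cup A_s,B\cap B_s)$ has smaller order than $(A,B)$. The order starts below $j$ and drops $j$ times, which is impossible. This proves the claim.

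Stop the $j$ paths when they first meet the strip, and add each to the branch set in which it ends. This marks $j$ grid vertices in distinct rows of the strip. Some $r+2j$ consecutive columns of the strip have no mark. The first $r$ rows of the middle $r$ of these columns form a copy of $Q_r$.

Delete this copy from the grid of the strip, except for its vertices $(1,1),\dots,(j,1)$. A set of fewer than $j$ vertices misses a marked row, one of the $j$ columns on each side of the copy, one of the rows $r+1,\dots,r+j$, and one of the rows $1,\dots,j$. These lines connect a mark to a remaining vertex of the copy. By Menger's theorem, there are $j$ disjoint such paths, and we add them to the branch sets.
\end{proof}

In the next proof, Euler's formula is played against degree $7$, as is familiar from work on highly connected minor-free graphs such as~\cite{BKMM}. Passing to a subwall to which the apex vertices attach everywhere is also a known device~\cite{KTW}.

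\begin{lem}\label{lem:separate}
Let $k\ge7$ and $r\ge1$, and put $a=k-6$. There are constants $\theta,R_0,c$ with the following property. Let $G$ be a $(k-3)$-connected graph on $n$ vertices with minimum degree at least $k$ and no $H_r^{+a}$-minor. In $G$ or in any minor of $G$, let $M$ be a model of $Q_R$ with $R\ge R_0$, and let $M^*$ be a model of the $h\times h$ grid with $h\ge c\log n$. Then $M(X)\ne M^*(X)$ for some set $X$ of at most $\theta$ vertices.
\end{lem}

\begin{proof}
Models in a minor lift to $G$, and a separating set $X$ in $G$ gives one in the minor by taking the branch sets that meet $X$. So we may assume that both models are in $G$.

Take $\alpha$ from Fact~\ref{fact:flat} for $t=|V(H_r^{+a})|$. Put $b=16r^2+2$ and $\theta=\alpha+b$. Let $R_1>2\theta$ be large enough for Lemma~\ref{lem:root} to give a rooted $Q_b$, and put $R_0=(\alpha+1)(R_1+1)$. The walls chosen below have size $\Omega(h)$, with a constant that depends only on $k$ and $r$, and we choose $c$ large accordingly. Suppose that $M(X)=M^*(X)$ whenever $|X|\le\theta$. We construct an $H_r^{+a}$-minor.

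Take a wall in $M^*$ whose horizontal paths lie in distinct rows. Fact~\ref{fact:flat} gives a set $A$ and a subwall $W$ that is flat in $G-A$. Some $R_1$ consecutive columns of $M$ avoid $A$. They contain a model $M_1$ of $Q_{R_1}$, and $M_1(X)=M(X)$ for $|X|\le\theta$.

\medskip\noindent\emph{Step 1: Moving the vortex out of a subwall.}
A minimal subgraph that realizes $M_1$ is a subdivision of a graph of bounded size. Remove from it the edges at vertices of degree at least $3$ and the edges between distinct branch sets. What remains is a bounded number of disjoint paths, and each removed edge joins two ends of such paths.

Among sufficiently many disjoint subwalls of $W$, we find one, $U_0$, such that no end is a node in $\Delta(U_0)$ or a non-node vertex of a cell with such a node. Indeed, each end rules out at most three subwalls. In $G-A$, replace the cells with a node in $\Delta(U_0)$ by their edges in $\Pi$, and project the paths. By Fact~\ref{fact:linkage}, we can reroute them to avoid $\Delta(U_1)$, where $U_1$ arises from $U_0$ by peeling off a bounded number of layers.

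Lift the new paths and restore the removed edges. This gives a model $M_2$ of $Q_{R_1}$ in $G-A$. It avoids the perimeter of $U_1$, because it avoids the nodes of this cycle and a cell has at most three nodes. The model is connected and the ends lie outside $K(U_1)$, so it avoids all of $K(U_1)$.

Corresponding branch sets of $M_1$ and $M_2$ share a vertex. As $R_1>2\theta$, any set $X$ of at most $\theta$ vertices misses the same column in both models. Hence $M_2(X)=M^*(X)$ in $G$.

\medskip\noindent\emph{Step 2: Finding apex vertices.}
For a subwall $U$, let $A(U)$ consist of the vertices of $A$ with a neighbor in $K(U)$. We claim that $|A(U)|\ge a$ whenever there are concentric subwalls $U=U^1\supset U^2\supset\dots\supset U^d$ with disjoint perimeters and $d>2+\log_{7/6}n$.

Suppose that $|A(U)|\le k-7$. Assume first that some $v\in K(U^2)$ is not a node. Let $F$ be the component containing $v$ of its cell without the nodes. If $F$ met the perimeter of $U^1$, it would also meet that of $U^2$, and two disjoint cycles would pass through one cell. So $F\subseteq K(U)$, and $F$ has at most $3+(k-7)$ neighbors in $G$. This contradicts $(k-3)$-connectivity.

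Hence $K(U^2)$ consists of nodes and induces a planar graph. For $i\ge2$, each vertex of $K(U^{i+1})$ has at least $7$ neighbors in $K(U^i)$. Euler's formula gives $7|K(U^{i+1})|\le6|K(U^i)|$. Therefore $n\ge(7/6)^{d-2}$, which proves the claim.

Now peel $b+1$ layers off $U_1$. In the interior of the remaining wall, choose a $b\times b$ array of disjoint subwalls, each a constant fraction of its size. If one of them has a strictly smaller set $A(\cdot)$, pass to it and repeat. After at most $\alpha$ rounds, we reach a wall $U$ such that every member $U'$ of its array has $A(U')=A(U)$. By the claim, $|A(U)|\ge a$.

The compasses of the array and the wall paths between them form a model of the $b\times b$ grid in $K(U)$. Each of its branch sets is adjacent to every vertex of $A(U)$. Extend the branch sets of the first row upward along vertical paths, until the last vertices of these paths in $U$. Let $Z$ be the set of these $b$ vertices.

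\medskip\noindent\emph{Step 3: Attaching the crosses.}
The graph $G'=G-A-(K(U)\setminus Z)$ contains $M_2$. We check the hypothesis of Lemma~\ref{lem:root} in $G'$. Let $|X|<b$. Then $X$ misses one of the cycles peeled off $U_1$, say $C$, and one of the $b$ vertical paths that lead upward from $Z$ to $C$.

The cycle $C$ meets more than $\theta$ rows of $M^*$, so it lies in the component $M^*(X\cup A)=M_2(X\cup A)$ of $G-X-A$. Thus some path in $G-X-A$ leads from a column of $M_2$ that misses $X$ to $C$. Until it first meets $C$, this path avoids $K(U)$. So the column is connected to $Z$ in $G'-X$, as required.

We obtain a model of $Q_b$ in $G'$ rooted at $Z$. By the Erd\H{o}s--Szekeres theorem, $4r$ of the roots in rows $3,\dots,b$ appear in the same or in the reverse order along the top of $U$. In $Q_b$, route the $m$-th of these roots along its row to column $m+1$, and then up to row $2$. These routes are disjoint. Join their ends in consecutive groups of four by the disjoint paths
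\[
(2,l),(1,l+1),(2,l+2)\qquad\text{and}\qquad(2,l+1),(1,l+2),(2,l+3).
\]
This puts $r$ consecutive crosses on the first row of the grid from Step~2. After contracting its surplus columns and deleting its surplus rows, we obtain $H_r^{+a}$ as a minor, a contradiction.
\end{proof}

\section{Shrinking the vortices}

The algorithm repeatedly replaces a part that contains a large vortex by a small gadget. Signatures of bounded arity and fixed parity are known to have gadgets of bounded size~\cite{CM}. We need a gadget that is a \emph{minor} of the part it replaces, so that Lemma~\ref{lem:separate} continues to apply.

\begin{lem}\label{lem:universal}
For every $\theta$ there is $\rho\ge\theta$ such that the following holds. Given a nonzero $f\in\V_0\cup\V_1$ on $j\le\theta$ terminals, we can find in time $p^{O(1)}$ a weighted gadget with signature $f$ and fewer than $\rho^2$ vertices. The gadget has a model in $Q_\rho$ in which the branch set of terminal $i$ contains $(i,1)$.
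\end{lem}

\begin{proof}
Start with $j+4$ isolated terminals, and advance one of them if $f\in\V_1$. Let $\Gamma$ be the path $1,\dots,j+4$ with the extra edge $13$. At $z=0$, each gate is a product of advances and one rung. By Lemma~\ref{lem:gates}, a bounded number of advances and rungs along $\Gamma$ produce the signature $f\otimes e_{1111}$. We find them by exhaustive search and declare the last four terminals to be non-terminals.

Lay out the operations in $Q_\rho$ from right to left, ending in column $1$, with wire $i$ in row $i$. A rung between consecutive wires uses a vertical edge. For a rung between wires $1$ and $3$, exchange the rows of wires $1$ and $2$ along two diagonals, use a vertical edge, and exchange them back. Finally, contract the edges along the wires that do not represent advances.
\end{proof}

Fix $\theta$ and $\rho$. A \emph{piece} of $G$ is a connected vertex set $C$ with $|N(C)|\le\theta$. Let $F_C$ be the gadget $G[C\cup N(C)]$ with terminals $N(C)$. The piece is \emph{reducible} if $F_C$ has a model of $Q_\rho$ rooted at $N(C)$. There are polynomially many pieces, and rooted minor testing~\cite{RS13} decides reducibility in polynomial time.

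\begin{lem}\label{lem:piece}
If $R$ is sufficiently large, then every piece that contains a column of a model of $Q_R$ in $G$ contains a reducible piece.
\end{lem}

\begin{proof}
Let $M$ be the model. Among the pieces that lie in the given one and contain a column of $M$, choose $C$ with $|N(C)|$ minimum. Then $C=M(N(C))$, so $C$ contains all but at most $\theta$ columns. Hence it contains many consecutive columns, and with them a model $M'$ of a large $Q_{R'}$.

Let $|X|<|N(C)|$. If the component $M'(X)$ of $F_C-X$ missed $N(C)$, it would be a piece inside $C$ that contains a column of $M$ and has all its neighbors in $X$. This contradicts the choice of $C$. So Lemma~\ref{lem:root} applies in $F_C$.
\end{proof}

\begin{thm}\label{thm:easy}
For fixed $k\ge7$ and $r\ge1$, the problem $\PM$ is polynomial-time solvable in $(k-3)$-connected graphs with minimum degree at least $k$ and no $H_r^{+(k-6)}$-minor.
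\end{thm}

\begin{proof}
Take $\theta,R_0,c$ from Lemma~\ref{lem:separate} and $\rho$ from Lemma~\ref{lem:universal}. Choose $R>\max\{R_0,2\theta\}$ large enough for Lemma~\ref{lem:piece}. Let the input have $n$ vertices, and put $h=\lceil c\log n\rceil+2\theta$. For each odd prime $p$ needed for Chinese remaindering, we maintain a minor $G$ of the input, with weights in $\F_p$ and the same value of $\PM$.

If $G$ has no reducible piece, then Lemma~\ref{lem:piece}, applied to the components of $G$, shows that $G$ has no $Q_R$-minor. In this case, Fact~\ref{fact:TW} finishes the computation.

Otherwise, compute a tree decomposition by Fact~\ref{fact:unbreakable}. For a tree node $\tau$, let $G_\tau$ be induced by the bags at $\tau$ and below. Choose a deepest $\tau$ such that $G_\tau$ contains $F_C$ for some reducible piece $C$, and let $\beta$ be its bag. We show that $\PM$ can be evaluated in polynomial time on every induced subgraph of $G_\tau$. If $G_\tau$ has no $Q_R$-minor, which we can test~\cite{RS13}, this is Fact~\ref{fact:TW}. So let $M$ be a model of $Q_R$ in $G_\tau$.

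Each component $D$ of $G_\tau-\beta$ is a piece of $G$, and $F_D$ lies in $G_{\tau'}$ for a child $\tau'$ of $\tau$. By Lemma~\ref{lem:piece} and the choice of $\tau$, the piece $D$ contains no column of any model of $Q_R$. It follows that every column of $M$ meets $\beta$. Since $R>\theta$, it also follows that $F_D$ has no $Q_R$-minor.

Obtain $J$ from $G_\tau$ by contracting each component $D$ to a vertex. Suppose that $J$ has an $h\times h$ grid minor. The contracted vertices are pairwise non-adjacent, so we get a model $M^*$ in $G$ all of whose columns meet $\beta$. For $|X|\le\theta$, both $M(X)$ and $M^*(X)$ then have more than $\theta$ vertices in $\beta$. They coincide by Fact~\ref{fact:unbreakable}, contrary to Lemma~\ref{lem:separate}. By Fact~\ref{fact:grid}, the graph $J$ therefore has treewidth $O(\log n)$.

Now consider an induced subgraph of $G_\tau$. For each $D$, use Fact~\ref{fact:TW} to compute the signature of what remains of $F_D$, without the edges inside $N(D)$. If some signature is zero, then so is the desired value. Otherwise, replace these parts by gadgets from Lemma~\ref{lem:universal}. The resulting graph has treewidth $O(\log n)$: in a tree decomposition of $J$, substitute for each contracted vertex all vertices of its gadget, including the terminals. We find a decomposition of width $O(\log n)$ in polynomial time~\cite{RS13} and run the standard dynamic program, which has $2^{O(\log n)}$ states per bag.

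In particular, we can compute the signature of $F_C$. If it is zero, then $\PM(G)=0$. Otherwise, we replace $F_C$ by the gadget from Lemma~\ref{lem:universal}, with the terminals ordered as in the rooted model of $Q_\rho$. The new graph is a minor of $G$ with fewer vertices and the same value of $\PM$. So the process ends after at most $n$ rounds.
\end{proof}

We can now assemble the main results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\mathcal G$ contains $B^{+a}$ for all ring blowups $B$. Then it contains the graphs $G^{+a}$ from Theorem~\ref{thm:hard}. These are $(6+a)$-connected, because $G$ is $6$-connected and has more than $6+a$ vertices.

Suppose instead that $B^{+a}\notin\mathcal G$ for some $B$. By Fact~\ref{fact:TW}, the graph $B$ is a minor of some $S_r$, and hence of $H_{3r}$. If $k\le6$, then $\mathcal G$ excludes $S_r$ and Fact~\ref{fact:TW} gives the algorithm. If $k\ge7$, then $\mathcal G$ excludes $H_{3r}^{+a}$ and Theorem~\ref{thm:easy} applies.
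\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
By Fact~\ref{fact:K8}, no graph $B^{+a}$ has a $K_{8+a}$-minor. On the other hand, $K_7$ is the blowup of a plane $K_4$, so $K_7$ together with $a$ isolated vertices is a ring blowup $B$. In $B^{+a}$, contracting each universal vertex with one of the isolated vertices gives $K_{7+a}$. Hence the $K_t$-minor-free graphs include all $B^{+a}$ exactly if $t\ge8+a=\max\{8,k+2\}$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion and outlook}

We determined, for every minor-closed class, up to which connectivity counting perfect matchings stays hard. A single shallow vortex supports hardness up to connectivity $6$, and each further unit of connectivity costs exactly one apex vertex.

Our hard instances are built from triangles, so the threshold for the permanent itself remains open. It is lower than for general graphs. Bipartite planar graphs have average degree below $4$, so Step~2 in the proof of Lemma~\ref{lem:separate} already finds an apex vertex in $5$-connected bipartite graphs. The algorithm therefore covers $5$-connected bipartite $K_8$-minor-free graphs.

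\begin{question}
Is $\PM$ $\sharpP$-hard in $4$-connected bipartite $K_8$-minor-free graphs? What is the threshold for the bipartite members of an arbitrary minor-closed class?
\end{question}

\end{document}
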